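\documentclass{article}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\td}{{\mathbb T}^d}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\newcommand{\Fi}{{\cal F}^{-1}}
\newcommand{\one}{{\bf 1}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\title{A short proof of the error estimates for\\
differential and falsified sampling expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolomoitsev, Krivoshein and Skopina estimated the $L_p$-error, $2\le p<\infty$,
of the expansions $\sum_{k\in\zd}y_k\phi(M^jx+k)$ for band-limited kernels $\phi$
whose Fourier transform may have jumps. We derive their main theorem from the
inequalities of H\"older and Hausdorff--Young alone. The series is summed
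pointwise, where it converges absolutely, so the estimate needs neither singular
integrals nor a convergence theorem for Fourier series. One inequality covers
both differential and falsified expansions.
\end{abstract}

\section{Introduction}

A square-integrable signal $f$ with spectrum in $[-2^{j-1},2^{j-1}]$ is the sum
of its Kotel'nikov--Shannon series
$$
\sum_{k\in\mathbb Z}f(-2^{-j}k)\,{\rm sinc}(2^jx+k),\qquad
{\rm sinc}(x)=\frac{\sin\pi x}{\pi x}.
$$
For other signals the series is only an approximation. Brown~\cite{Brown}
bounded its uniform error by the integral of $|\h f|$ outside the band, and
Skopina~\cite{Sk} obtained $L_p$-bounds in terms of $\h f$ for $p\ge2$.
In several variables one considers the scaling operators
$$
Q_jf=\sum_{k\in\zd}\langle\h f,\h{\w\phi_{jk}}\rangle\,\phi_{jk},
$$
built from a matrix dilation $M$, a kernel $\phi$ and a distribution $\w\phi$.
The choice of $\w\phi$ decides whether the coefficients are samples of $f$,
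samples of a differential expression $Lf$, or local averages of $f$ (falsified
samples).

Krivoshein and Skopina~\cite{KS} estimated $\|f-Q_jf\|_p$ for a class of summable
kernels, which leaves out the sinc-function. The main theorem of Kolomoitsev,
Krivoshein and Skopina~\cite[Theorem~11]{KKS}, restated below as
Theorem~\ref{main}, treats a class $\cal B$ of band-limited kernels that contains
it. Their proof rests on the inequality
\begin{equation}\label{stab}
\Big\|\sum_{k}y_k\phi(\cdot+k)\Big\|_p\le C\|y\|_{\ell_p},\qquad \phi\in{\cal B},
\end{equation}
obtained from a univariate singular integral estimate by induction on the
dimension. It continues with a smoothing of $\h f$ and an appeal to Carleson's
theorem. Kolomoitsev and Skopina~\cite{KSmult} later gave a shorter route
to~(\ref{stab}), through the multiplier theorems of Mikhlin and M.~Riesz, a
Plancherel--P\'olya type inequality and duality.

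The argument closest to ours is the one in~\cite{KS}, which develops a technique
of Jetter and Zhou~\cite{JZ}. There the series is first shown to converge in
$L_p$, and its Fourier transform is found with the help of Carleson's theorem.
The Hausdorff--Young inequality then reduces the error to six terms, which are
estimated separately. Costarelli, Krivoshein, Skopina and Vinti~\cite{CKSV}
extended the resulting approximation orders to kernels that need not be summable,
with $Q_jf$ understood as a limit of cubic partial sums (we rely on the
formulation in~\cite[Theorem~A]{KSmult}). A periodic version is
in~\cite{KKSper}.

From~\cite{KS} we take the periodization of the spectrum, its bound by H\"older's
inequality, and the use of the Hausdorff--Young inequality. Two changes make the
proof short. First, we do not begin with convergence in norm. With $1/p+1/q=1$,
the coefficients lie in $\ell_p$ and the numbers $\phi(x+k)$ lie in $\ell_q$.
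Hence the series converges absolutely, and its sum is identified by continuity
from the case of finite sums. This removes~(\ref{stab}), multiplier theorems and
Carleson's theorem from the proof. Second, we cut $\h f$ into a low-frequency and
a high-frequency part before periodizing. The contribution of the first part is
then computed exactly, and that of the second needs one estimate.

Notation is fixed in Section~2. In Section~3 we prove the main theorem, and then
add a short proof of~(\ref{stab}), which serves only to show that the series also
converges in $L_p$. Sections~4 and~5 deduce the $L_p$-rates of~\cite{KKS} for
differential and falsified expansions, and Section~6 contains two examples. The
uniform estimates of~\cite{KKS} for $\phi\in\cal B$ and its univariate
refinements are not revisited. Statements of~\cite{KKS} are numbered as in the
first arXiv version.

\section{Notation and basic facts}

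Unless stated otherwise, $2\le p\le\infty$, $1/p+1/q=1$ and
$j\in\mathbb Z_+=\{0,1,\dots\}$. We write $L_p=L_p(\rd)$,
$\td=[-\frac12,\frac12]^d$, and $[\beta]=\beta_1+\dots+\beta_d$ for a
multi-index $\beta$. Periodic means $\zd$-periodic.

We fix a real $d\times d$ matrix $M$ with all eigenvalues of modulus greater than
one. Its transpose is $M^*$, $m=|\det M|$, and
$\phi_{jk}(x)=m^{j/2}\phi(M^jx+k)$. If $\vartheta>0$ is less than the modulus of
every eigenvalue, then
\begin{equation}\label{M}
\|M^{*-j}\|=\|M^{-j}\|\le C\vartheta^{-j}.
\end{equation}
If $M$ is isotropic, that is, diagonalizable over $\mathbb C$ with all eigenvalues
of the same modulus $|\lambda|$, then (\ref{M}) also holds for
$\vartheta=|\lambda|$.

The Fourier transform $\h f(\xi)=\int f(x)e^{-2\pi i(x,\xi)}dx$ is extended to
tempered distributions, and $\Fi$ is its inverse. The Fourier coefficients of a
periodic function $G$ are $\h G(k)$. We use the two Hausdorff--Young inequalities
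\begin{equation}\label{HY}
\|\Fi g\|_p\le\|g\|_q,\qquad \|\h G\|_{\ell_p}\le\|G\|_{L_q(\td)}.
\end{equation}
The periodization of $u$ is $\Pi u=\sum_{l\in\zd}u(\cdot+l)$. If $\Pi|u|$ is
summable on $\td$, then $u\in L_1$ and $\h{\Pi u}(k)=\h u(k)$ for all $k\in\zd$.

Let ${\cal A}_q$ be the set of $\phi\in L_q$ for which
$$
B_\phi:=\mathop{\rm ess\,sup}_{\xi}\Big(\sum_{l\in\zd}|\h\phi(\xi+l)|^q\Big)^{1/q}<\infty .
$$
Summing over the cubes $\td+l$, we see that for such $\phi$ and periodic $G$
\begin{equation}\label{B}
\|\h\phi\,G\|_q\le B_\phi\|G\|_{L_q(\td)}.
\end{equation}

The class $\cal B$ of~\cite{KKS} consists of the functions $\phi=\Fi\theta$, where
$\theta$ vanishes outside a box $S=[a,b]=\prod_\nu[a_\nu,b_\nu]$ and
$\theta|_S\in C^d(S)$. We have
\begin{equation}\label{incl}
{\cal B}\subset{\cal A}_q\qquad\mbox{for } 1<q\le 2.
\end{equation}
Indeed, $B_\phi<\infty$ because $\theta$ is bounded and compactly supported.
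In $\phi(x)=\int_S\theta(\xi)e^{2\pi i(x,\xi)}d\xi$, integrate by parts once in
each variable $\xi_\nu$ for which $|x_\nu|\ge1$. This gives
$|\phi(x)|\le C\prod_\nu(1+|x_\nu|)^{-1}$, so $\phi\in L_q$.

\section{Scaling approximation}

Let $\w\phi$ be a tempered distribution whose Fourier transform is a function, and
let $\sigma$ be the complex conjugate of that function. Written out, the scaling
operator is
\begin{equation}\label{Q}
Q_jf(x)=\sum_{k\in\zd}y_k\,\phi(M^jx+k),\qquad
y_k=\int_{\rd}\h f(\xi)\,\sigma(M^{*-j}\xi)\,e^{-2\pi i(k,M^{*-j}\xi)}\,d\xi .
\end{equation}
We sum the series pointwise. If it also converges in $L_p$, the two sums agree,
because a subsequence of the partial sums converges almost everywhere.

Put
$$
\Delta_\sigma(\xi)=\Big(|1-\sigma(\xi)\h\phi(\xi)|^q+
\sum_{l\ne0}|\sigma(\xi)\h\phi(\xi+l)|^q\Big)^{1/q}.
$$
For $q=2$, the square of this function is the error kernel of Blu and
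Unser~\cite{BU}. The pair $\phi,\w\phi$ is {\em strictly compatible} if, for some
$\delta\in(0,\frac12)$ and almost all $|\xi|<\delta$, we have
$\sigma(\xi)\h\phi(\xi)=1$ and $\h\phi(\xi+l)=0$ for all $l\in\zd\setminus\{0\}$.
In that case $\Delta_\sigma=0$ almost everywhere on $\{|\xi|<\delta\}$.

The theorem to be proved is the following.

\begin{theo}[{\cite[Theorem~11]{KKS}}]\label{main}
Let $2\le p<\infty$, $N\in\mathbb Z_+$, $\varepsilon>0$ and
$N+\frac dp<\gamma<N+\frac dp+\varepsilon$. Assume that
\begin{itemize}
\item[$(a)$] $|\sigma(\xi)|\le C_\sigma(1+|\xi|)^N$ almost everywhere;
\item[$(b)$] $\phi\in\cal B$;
\item[$(c)$] the pair $\phi,\w\phi$ is strictly compatible, with radius $\delta$;
\item[$(d)$] $f\in L_p$, $\h f\in L_q$, and
$\h f(\xi)=O(|\xi|^{-N-d-\varepsilon})$ at infinity.
\end{itemize}
Then, with a constant $C$ independent of $j$ and $f$,
\begin{equation}\label{est}
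\|f-Q_jf\|_p^q\le C\,\|M^{*-j}\|^{\gamma q}
\int_{|M^{*-j}\xi|\ge\delta}|\xi|^{\gamma q}|\h f(\xi)|^q\,d\xi .
\end{equation}
\end{theo}

We need one lemma.

\begin{lem}\label{series}
Let $\phi\in{\cal A}_q$, and let $G$ be a periodic function in $L_q(\td)$. For
almost every $x$,
\begin{equation}\label{id}
\sum_{k\in\zd}\h G(k)\,\phi(x+k)=\Fi(\h\phi\,G)(x),
\end{equation}
and the series converges absolutely.
\end{lem}

\noindent{\bf Proof.}
By H\"older's inequality and~(\ref{HY}),
\begin{equation}\label{abs}
\sum_{k}|\h G(k)\,\phi(x+k)|\le
\|G\|_{L_q(\td)}\Big(\sum_k|\phi(x+k)|^q\Big)^{1/q},
\end{equation}
and the last sum is finite almost everywhere since $\phi\in L_q$. For a
trigonometric polynomial $G$, (\ref{id}) is the translation rule for the Fourier
transform. In general, take trigonometric polynomials $T_n\to G$ in $L_q(\td)$
and write~(\ref{id}) for $T_n$. The left sides tend to the left side for $G$
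almost everywhere, by~(\ref{abs}) applied to $G-T_n$. The right sides tend to the
right side for $G$ in $L_p$, by~(\ref{HY}) and~(\ref{B}). So the two limits agree
almost everywhere. $\Diamond$

\medskip

It takes no extra work to prove the estimate without assuming compatibility, and
that form will be used in Section~5.

\begin{theo}\label{gen}
Let $2\le p\le\infty$, $N\ge0$, $\gamma>N+\frac dp$ and $0<\delta<\frac12$. Assume
that
\begin{itemize}
\item[$(a)$] $|\sigma(\xi)|\le C_\sigma(1+|\xi|)^N$ almost everywhere;
\item[$(b)$] $\phi\in{\cal A}_q$;
\item[$(c)$] $f\in L_p$ and $(1+|\cdot|)^\gamma\h f\in L_q$.
\end{itemize}
Then the series~(\ref{Q}) converges absolutely almost everywhere,
$\{y_k\}\in\ell_p$, and
\begin{equation}\label{genest}
\begin{split}
\|f-Q_jf\|_p\le{}&\Big(\int_{|M^{*-j}\xi|<\delta}
\Delta_\sigma(M^{*-j}\xi)^q\,|\h f(\xi)|^q\,d\xi\Big)^{1/q}\\
&+C\Big(\int_{|M^{*-j}\xi|\ge\delta}
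|M^{*-j}\xi|^{\gamma q}\,|\h f(\xi)|^q\,d\xi\Big)^{1/q},
\end{split}
\end{equation}
with $C$ independent of $j$, $M$ and $f$.
\end{theo}

\noindent{\bf Proof.}
We may take $j=0$. Indeed, $(Q_jf)(M^{-j}\cdot)=Q_0(f(M^{-j}\cdot))$, and each of
the three terms of~(\ref{genest}) at level $0$ for $f(M^{-j}\cdot)$ is $m^{j/p}$
times the same term at level $j$ for $f$.

Write $\h f=g_0+g_1$, where $g_0=\h f\,\one_{\{|\xi|<\delta\}}$, and put
$$
G_0=\Pi(\sigma g_0),\qquad G_1=\Pi(\sigma g_1),\qquad
J=\big\||\cdot|^\gamma g_1\big\|_q .
$$
The balls of radius $\delta$ centred at the points of $\zd$ are disjoint. Thus
$G_0$ vanishes outside them, and $G_0(\xi+l)=\sigma(\xi)\h f(\xi)$ for
$|\xi|<\delta$, $l\in\zd$. Hence $G_0\in L_q(\td)$, and integration over each ball
in turn gives
\begin{equation}\label{low}
\|g_0-\h\phi\,G_0\|_q=\|\Delta_\sigma\,g_0\|_q .
\end{equation}
For $|\xi|\ge\delta$ we have $|\sigma(\xi)|\le A|\xi|^{N-\gamma}|\xi|^\gamma$
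with $A=C_\sigma(1+1/\delta)^N$. By H\"older's inequality,
$$
\Pi|\sigma g_1|(\xi)\le AR\,\Big(\sum_l|\xi+l|^{\gamma q}|g_1(\xi+l)|^q\Big)^{1/q},
\quad
R=\sup_\xi\big\|\{|\xi+l|^{N-\gamma}\}_{l:\,|\xi+l|\ge\delta}\big\|_{\ell_p},
$$
and $R<\infty$ since $\gamma-N>d/p$. Integrating the $q$-th power over $\td$, we
get
\begin{equation}\label{high}
\|G_1\|_{L_q(\td)}\le\big\|\Pi|\sigma g_1|\big\|_{L_q(\td)}\le ARJ .
\end{equation}
Therefore $\sigma\h f\in L_1$, and the $y_k$ are the Fourier coefficients of
$G_0+G_1\in L_q(\td)$. They lie in $\ell_p$ by~(\ref{HY}), and Lemma~\ref{series}
gives absolute convergence together with $Q_0f=\Fi(\h\phi\,G_0+\h\phi\,G_1)$.
Now (\ref{HY}), (\ref{B}), (\ref{low}) and~(\ref{high}) yield
\begin{align*}
\|f-Q_0f\|_p&\le\|g_0-\h\phi\,G_0\|_q+\|g_1\|_q+\|\h\phi\,G_1\|_q\\
&\le\|\Delta_\sigma\,g_0\|_q+(\delta^{-\gamma}+ARB_\phi)\,J.\qquad\Diamond
\end{align*}

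\noindent{\bf Proof of Theorem~\ref{main}.}
By~(\ref{incl}), $\phi\in{\cal A}_q$. Since $(N+d+\varepsilon-\gamma)q>d$,
condition $(d)$ gives $(1+|\cdot|)^\gamma\h f\in L_q$. So (\ref{genest}) holds. Its
first term is zero by strict compatibility, and in the second
$|M^{*-j}\xi|\le\|M^{*-j}\|\,|\xi|$. $\Diamond$

\medskip

This completes the proof of the main theorem. In~\cite[Corollary~10]{KKS} the
series~(\ref{Q}) is also shown to converge unconditionally in $L_p$. Since
$\{y_k\}\in\ell_p$, that follows from the next proposition, which is not used
elsewhere in this paper.

Here we do need the theorem of M.~Riesz, in the following form
\cite[Ch.~IV, \S4]{Stein}: for $1<p<\infty$ there is a constant $C_{p,d}$ such that
$\|\Fi(\one_I\h u)\|_p\le C_{p,d}\|u\|_p$ for all Schwartz functions $u$ and all
boxes $I$ with edges parallel to the axes. The averaging over boxes below is the
classical device for multipliers of bounded variation.

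\begin{prop}[{\cite[Proposition~9]{KKS}}]\label{stabprop}
If $1<p<\infty$ and $\phi\in\cal B$, then (\ref{stab}) holds for all finitely
supported sequences $y$.
\end{prop}

\noindent{\bf Proof.}
Applying the Newton--Leibniz formula once in each variable, we find for $\xi\in S$
$$
\theta(\xi)=\sum_{E\subset\{1,\dots,d\}}\ \int_{\prod_{\nu\in E}[a_\nu,\xi_\nu]}
\Big(\prod_{\nu\in E}\partial_\nu\Big)\theta(t_E,a_{E^c})\,dt_E ,
$$
where the term with $E=\emptyset$ is $\theta(a)$. Thus $\theta(\xi)=\mu([a,\xi])$
for a finite complex measure $\mu$ on $S$. Equivalently,
$\theta=\int_S\one_{[t,b]}\,d\mu(t)$ on $\rd$.

Choose a Schwartz function $\psi$ with $\h\psi=1$ on $S$, and put
$u=\sum_ky_k\psi(\cdot+k)$. By H\"older's inequality,
$|u|^p\le(\sup\Pi|\psi|)^{p-1}\sum_k|y_k|^p|\psi(\cdot+k)|$, so
$\|u\|_p\le C\|y\|_{\ell_p}$. Since $\theta\h\psi=\theta$,
$$
\sum_ky_k\phi(\cdot+k)=\Fi(\theta\,\h u)=\int_S\Fi(\one_{[t,b]}\h u)\,d\mu(t).
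$$
By Minkowski's inequality and the theorem of Riesz, the $L_p$-norm of this
function is at most $C_{p,d}\,|\mu|(S)\,\|u\|_p$. $\Diamond$

\section{Differential expansions}

Let
$$
L=\sum_{[\beta]\le N}c_\beta D^\beta,\qquad
P(\xi)=\sum_{[\beta]\le N}c_\beta(2\pi i\xi)^\beta .
$$
The distribution $\w\phi$ {\em associated with} $L$ is the one for which
$\sigma=P$. If $(1+|\cdot|)^N\h f\in L_1$, then $f$ has a representative in
$C^N(\rd)$, and differentiation of the inversion formula shows that the
coefficients in~(\ref{Q}) are $y_k=L[f(M^{-j}\cdot)](-k)$.

\begin{theo}[{\cite[Theorem~14]{KKS}}]\label{diff}
Let $2\le p<\infty$, let $\w\phi$ be associated with $L$, and assume $(b)$--$(d)$
of Theorem~\ref{main}. Then, for $\vartheta$ as in~(\ref{M}),
$$
\Big\|f-\sum_{k\in\zd}L[f(M^{-j}\cdot)](-k)\,\phi(M^j\cdot+k)\Big\|_p\le
C\vartheta^{-j(N+\frac dp+\varepsilon)},
$$
with $C$ independent of $j$.
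\end{theo}

\noindent{\bf Proof.}
Fix $\gamma$ as in Theorem~\ref{main}. The integral in~(\ref{est}) is finite and is
taken over a subset of $\{|\xi|\ge r_j\}$, where $r_j=\delta/\|M^{-j}\|\to\infty$.
By $(d)$, it is $O\big(r_j^{(\gamma-N-d/p-\varepsilon)q}\big)$. Hence the error is
$O(\|M^{-j}\|^{N+d/p+\varepsilon})$, and (\ref{M}) applies. $\Diamond$

\section{Falsified sampling expansions}

Let $w$ be a probability density on $(0,\infty)$, and let $h$ be a positive
measurable function there. Choose $u$ with density $w$, and then choose $t$
uniformly in the ball $\{|t|\le h(u)\}$. Denote by $\rho$ the distribution of $t$.
The falsified sampling expansion of a bounded continuous function $f$ is
$$
F_jf(x)=\sum_{k\in\zd}\Big(\int_{\rd}f(M^{-j}(t-k))\,d\rho(t)\Big)\,\phi(M^jx+k).
$$
In the notation of~\cite{KKS}, the coefficient is $E(f,-M^{-j}k)$. The minus sign
is omitted in the statements there, but it is the one used in the proofs.

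Throughout this section $N\in\mathbb Z_+$ and
$\int_0^\infty w(u)h(u)^{N+1}du<\infty$, so that
$\int|t|^{N+1}d\rho(t)<\infty$. As in~\cite{KKS}, let $L$ be the operator with
coefficients
$$
c_\beta=\frac1{\beta!}\int t^\beta\,d\rho(t),\qquad[\beta]\le N .
$$
Its symbol $P$ is real, because $\rho$ is symmetric.

In~\cite{KKS}, $F_jf$ is compared with the differential expansion by means of
Taylor's formula for $f$. We regard $F_j$ as a scaling operator in its own right,
as is done for Kantorovich-type operators in~\cite{KSkant}. Then only the
exponential has to be expanded.

\begin{theo}\label{fals}
Let $2\le p\le\infty$, $N+1>\frac dp$, $0<s\le N+1$ and $0<\delta<\frac12$. Assume
that
\begin{itemize}
\item[$(a)$] $\phi\in{\cal A}_q$;
\item[$(b)$] $\Delta_P(\xi)\le K|\xi|^s$ for almost all $|\xi|<\delta$;
\item[$(c)$] $f\in L_p$ and $(1+|\cdot|)^{N+1}\h f\in L_q$.
\end{itemize}
Then, with $C$ independent of $j$ and $f$,
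$$
\|f-F_jf\|_p\le C\,\|M^{-j}\|^s\,\big\|(1+|\cdot|)^{N+1}\h f\big\|_q .
$$
\end{theo}

\noindent{\bf Proof.}
By H\"older's inequality $\h f\in L_1$, so we may take $f$ bounded and continuous.
The inversion formula and Fubini's theorem show that $F_jf$ is the
series~(\ref{Q}) with
$$
\sigma(\xi)=\int e^{2\pi i(t,\xi)}\,d\rho(t),\qquad|\sigma|\le1 .
$$
Since $P(\xi)=\int\sum_{r=0}^N\frac{(2\pi i(t,\xi))^r}{r!}\,d\rho(t)$, we have
$|\sigma(\xi)-P(\xi)|\le C|\xi|^{N+1}$. The triangle inequality in $\ell_q$ gives
$$
\Delta_\sigma(\xi)\le\Delta_P(\xi)+B_\phi|\sigma(\xi)-P(\xi)|\le C|\xi|^s
\qquad\mbox{for almost all }|\xi|<\delta .
$$
Apply Theorem~\ref{gen} with $0$ in place of $N$ and with $\gamma=N+1$. The two
terms in~(\ref{genest}) are at most $C\|M^{-j}\|^s\||\cdot|^s\h f\|_q$ and
$C\|M^{-j}\|^{N+1}\||\cdot|^{N+1}\h f\|_q$. It remains to note that $\|M^{-j}\|$ is
bounded for $j\ge0$. $\Diamond$

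\medskip

Let ${\cal L}_p$ be the set of $\phi$ with $\Pi|\phi|\in L_p(\td)$. Then
${\cal L}_p\subset L_1\cap L_p\subset L_q$.

\begin{coro}[{\cite[Theorems~22 and~23]{KKS}}]
Let $d<p\le\infty$, $p\ge2$, $f\in L_p$, $\h f\in L_q$, and
$\h f(\xi)=O(|\xi|^{-N-1-d/q-\varepsilon})$ at infinity for some $\varepsilon>0$.
Assume either that $\phi\in\cal B$ and $p<\infty$, or that $\phi\in{\cal L}_p$ and
$B_\phi<\infty$.
\begin{itemize}
\item[$(A)$] If $\phi$ is strictly compatible with the distribution associated
with $L$, then $\|f-F_jf\|_p=O(\vartheta^{-j(N+1)})$ for $\vartheta$ as
in~(\ref{M}).
\item[$(B)$] Let $M$ be isotropic, $n\ge1$ an integer, and $0<\delta<\frac12$.
Assume that $1-P\h\phi$ and $\h\phi(\cdot+l)$, $l\ne0$, have bounded derivatives up
to order $n$ on $\{|\xi|<\delta\}$, and that their derivatives of orders
$0,\dots,n-1$ vanish at the origin. Assume also that
$\sum_{l\ne0}|D^\beta\h\phi(\cdot+l)|$ is bounded on that ball for $[\beta]=n$.
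Then $\|f-F_jf\|_p=O(|\lambda|^{-j\min(n,N+1)})$.
\end{itemize}
\end{coro}

\noindent{\bf Proof.}
Conditions $(a)$ and $(c)$ of Theorem~\ref{fals} hold, and $N+1\ge1>d/p$. In case
$(A)$, $\Delta_P=0$ almost everywhere near the origin, and we take $s=N+1$. In case
$(B)$, Taylor's formula with integral remainder gives
$$
|1-P(\xi)\h\phi(\xi)|+\sum_{l\ne0}|\h\phi(\xi+l)|\le C|\xi|^n,\qquad|\xi|<\delta .
$$
Hence $\Delta_P(\xi)\le C|\xi|^n$ on this ball, and we take $s=\min(n,N+1)$. Both
rates now follow from~(\ref{M}). $\Diamond$

\section{Examples}

I. Let $\phi(x)=\prod_\nu{\rm sinc}(x_\nu)$ and $\sigma=1$, so that $Q_jf$ is the
classical sampling series. The pair is strictly compatible for every
$\delta<\frac12$. For $2\le p<\infty$ and $\gamma>d/p$, Theorem~\ref{gen} gives an
$L_p$-counterpart of Brown's bound,
$$
\|f-Q_jf\|_p^q\le C\int_{|M^{*-j}\xi|\ge\delta}
|M^{*-j}\xi|^{\gamma q}|\h f(\xi)|^q\,d\xi ,
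$$
for all $f\in L_p$ with $(1+|\cdot|)^\gamma\h f\in L_q$. No pointwise decay of
$\h f$ is required. For falsified samples with $N=1$ we have $P=1$, since the first
moments of $\rho$ vanish. So Theorem~\ref{fals} gives the rate $\|M^{-j}\|^2$ for
$2\le p<\infty$, $p>d/2$, where~\cite{KKS} asks for $p>d$. $\Diamond$

\medskip

\noindent
II. Let $d\ge2$ and $\sigma=1$, and let $\h\phi$ be the indicator of the ball
$\{|\xi|\le\frac12\}$. The standard bound for Bessel functions gives
$|\phi(x)|\le C(1+|x|)^{-(d+1)/2}$. Thus $\phi\in{\cal A}_q$, and the inequality of
Example~I holds, for $2\le p<\frac{2d}{d-1}$. By Fefferman's theorem~\cite{Fef},
$\h\phi$ is not a Fourier multiplier in $L_p$ for $p\ne2$. So the error estimate
holds even for kernels that lack the multiplier property used in
Proposition~\ref{stabprop}. $\Diamond$

\end{document}
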